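\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{conj}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\FO}{\operatorname{FO}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Steep}{\mathbf{Steep}}
\newcommand{\Square}{\mathbf{Square}}
\newcommand{\Sq}{\mathrm{Sq}}

\begin{document}
\title[Presburger arithmetic extended by the exponential function]{Undecidability of existential Presburger arithmetic extended by the exponential function}
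\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a real function $f$, an $f$-PA sentence compares real-valued terms built from $f$, addition and rational scalars, and quantifies over the integers. Answering a question of Blanchard and Hieronymi, we prove that already the existential $\exp$-PA sentences are undecidable. The same holds for $b^x$ with any real base $b>1$, including $b=2$. The proof is unconditional. It rests on showing, by van der Waerden's theorem, that the numbers $(b^n-b^{n'})\,b^{b^{-m}}$ are dense modulo one. We then treat all exponential polynomials $f$. Existential $f$-PA is undecidable whenever $f$ is not Lipschitz. If $f$ is Lipschitz and has algebraic coefficients and exponents, it is decidable under Schanuel's conjecture.
\end{abstract}

\section{Introduction}

Let $f:\R\to\R$. An \textbf{$f$-Presburger sentence} ($f$-PA sentence) has the form
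\[ Q_1x_1\in\Z^{n_1}\dots Q_rx_r\in\Z^{n_r}\ \Phi(x_1,\dots,x_r), \]
where $Q_1,\dots,Q_r$ are quantifiers and $\Phi$ is a quantifier-free formula in the signature
\[ \mathcal L_f=\{<,+,0,1,f,(\lambda_q)_{q\in\Q}\},\qquad \lambda_q:x\mapsto qx. \]
Terms are evaluated in $\R$, and applications of $f$ may be nested.\newline

\noindent These sentences were introduced by Blanchard and Hieronymi \cite{BH}. They proved that existential $\sin$-PA is decidable under Schanuel's conjecture, that $\sin$-PA is undecidable with four quantifier blocks, and that existential $\log$-PA is undecidable. They closed by asking which sets of $\exp$-PA sentences are decidable, and left open even whether the set of all of them is. We show that undecidability begins with the first quantifier block.

\begin{thmA}
Let $b>1$ be real and $f(x)=b^x$. The set of $\exists^{46}$ $f$-PA sentences in which $f$ is nested at most three deep is undecidable. In particular, existential $\exp$-PA is undecidable.
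\end{thmA}

\noindent The known results on exponentials point the other way. The theory $\FO(\N,<,+,2^x)$ is decidable by Semenov \cite{Sem}, and its existential fragment is in NP by Chistikov, Mansutti, and Starchak \cite{CMS}. It is remarked in \cite[Section 5]{BH} that Semenov's theorem makes $2^x$-PA decidable. This is correct if all terms are kept in $\N$. Theorem A shows that it fails under the definition above, which admits terms such as $2^{x+2^{-y}}$.

The closest undecidability results concern integer-valued functions and full first-order theories. Brown and Konieczny \cite{BK} treat rounded Hardy field functions of polynomial growth, and Karimov, Nieuwveld, and Ouaknine \cite{KNO} treat integer linear recurrences with two dominant roots. Neither covers $\exp$.\newline

\noindent Sine and $\exp$ thus behave in opposite ways. Both are \textbf{exponential polynomials}, that is, real solutions of homogeneous linear differential equations with constant coefficients. Our second theorem finds the dividing line in this class.

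\begin{thmB}
Let $f$ be an exponential polynomial.
\begin{enumerate}[(i)]
\item If $f$ is not Lipschitz on $\R$, then every recursively enumerable subset of $\Z^n$ is defined by an existential $f$-PA formula, and the set of existential $f$-PA sentences is undecidable.
\item Assume Schanuel's conjecture. If $f$ is Lipschitz on $\R$ and its coefficients and exponents are algebraic, then the set of existential $f$-PA sentences is decidable.
\end{enumerate}
\end{thmB}

\noindent Part (i) is unconditional and allows arbitrary real parameters. It applies, for example, to $\cosh x$, $e^{-x}\sin x$ and $x\sin x$. Part (ii) contains \cite[Theorem B]{BH} and also covers functions such as $\sqrt2\,x+\sin x+\cos(\sqrt3\,x)$. For formulas built from strict inequalities, the converse of (i) holds with no hypotheses: multiplication has such an existential definition if and only if $f$ is not Lipschitz (Propositions \ref{prop:nonlip} and \ref{prop:converse}).\newline

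\noindent We now outline the proofs. With real variables, the identity $e^ue^v=e^{u+v}$ would give multiplication at once. Integer variables can imitate real ones in strict inequalities as soon as some term takes a dense set of values. Functions with dense image are a familiar source of undecidability, for instance in Richardson \cite{Ric} and in Hieronymi and Tychonievich \cite{HT}. The difficulty is to find such a term. The obvious candidate is $e^n-z$, but it is not even known that $e^n$ does not tend to zero modulo one \cite[Chapter 10]{Bug}. One further exponential is enough to get around this problem.

\begin{thmC}
For every real $b>1$, the set $\{(b^n-b^{n'})\,b^{b^{-m}}: n,n',m\in\Z\}$ is dense modulo one.
\end{thmC}

\noindent To see why, expand $e^ne^{e^{-m}}=\sum_j e^{n-jm}/j!$ with $n=r+km$. The term $j=k$ equals $e^r/k!$, and the later terms are small. About the earlier terms we know nothing modulo one. However, their exponents form an arithmetic progression, and van der Waerden's theorem lets us cancel them all simultaneously by one subtraction. What remains is $e^r/k!$, and these numbers are dense in $(0,\infty)$. Section 3 carries this out and extends it to all non-Lipschitz exponential polynomials. Section 4 treats the Lipschitz case.

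\section{Preliminaries}

\subsection{Notation} We include $0$ in $\N$, write $\mathrm i$ for the imaginary unit, and write $\Qbar$ for the algebraic numbers. Sums, products and images of sets of reals are taken elementwise. A set of sentences is decidable if the truth of its members is. An $\exists^K$ sentence is an existential sentence with $K$ variables.

\subsection{Number-theoretic theorems and conjectures}

\begin{fact}[van der Waerden \cite{vdW}]\label{fact:vdw}
Every coloring of $\N$ with finitely many colors has arbitrarily long monochromatic arithmetic progressions.
\end{fact}

\noindent The next two facts are standard forms of Kronecker's theorem (see \cite[Chapter III]{Cas}).

\begin{fact}\label{fact:rec}
Let $\theta\in(S^1)^J$, and let $\T$ be the closure of the group generated by $\theta$. For every nonempty open $U\subseteq\T$, the set $\{n\in\N:\theta^n\in U\}$ is infinite and has bounded gaps. For some $p\geq1$, the closure of the group generated by $\theta^p$ is isomorphic to $(S^1)^r$ for some $r\geq0$.
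\end{fact}

\begin{fact}\label{fact:kron}
Let $W$ be a real matrix with $N$ columns. A vector $y$ lies in the closure of $W\Z^N$ if and only if $\xi y\in\Z$ for every real row vector $\xi$ such that $\xi W$ has integer entries.
\end{fact}

\begin{conj}[Schanuel]
If $\beta_1,\dots,\beta_r\in\C$ are linearly independent over $\Q$, then $\Q(\beta_1,\dots,\beta_r,e^{\beta_1},\dots,e^{\beta_r})$ has transcendence degree at least $r$.
\end{conj}

\noindent This conjecture is used only for Theorem B(ii) and for one remark in Section 5.

\subsection{Decidability results}

\begin{fact}[Davis, Putnam, Robinson, Matiyasevich \cite{Mat}; see also \cite{Jon}]\label{fact:h10}
Every recursively enumerable subset of $\Z^n$ is a projection of the set of integer zeros of an integer polynomial. No algorithm decides whether an integer polynomial in nine variables has a zero in the positive integers.
\end{fact}

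\begin{fact}[Macintyre and Wilkie \cite{MW}; see {\cite[Theorem 3.1]{Mac16}}]\label{fact:mw}
Under Schanuel's conjecture, $\FO(\R,<,+,\cdot,\exp,\sin|_{[0,4]})$ is decidable.
\end{fact}

\subsection{Strict formulas and dense terms} Let $f$ be continuous.

\begin{defn}
A quantifier-free $\mathcal L_f$-formula is \textbf{strict} if it is built from inequalities $t<t'$ using only $\wedge$ and $\vee$. A subset of $\Z^n$ is \textbf{strictly definable} if it is defined by an existential $f$-PA formula with strict matrix. A term $t(w_1,\dots,w_k)$ is \textbf{dense} if $t(\Z^k)$ is dense in $\R$.
\end{defn}

\noindent We use $|t|<t'$ as an abbreviation for a conjunction of two strict inequalities. Put $\Sq:=\{(x,x^2):x\in\Z,\ x\geq1\}$.

\begin{lem}\label{lem:sq}
If $\Sq$ is strictly definable, then so is every recursively enumerable subset of $\Z^n$, and the set of existential $f$-PA sentences is undecidable.
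\end{lem}
\begin{proof}
Over the integers, a linear equation $\ell=0$ with integer coefficients is equivalent to $|\ell|<1$. Strictly definable sets are effectively closed under finite unions, finite intersections and projections. So squaring on $\Z$ is strictly definable, and so is multiplication, since $2xy=(x+y)^2-x^2-y^2$. Hence we can compute a strict definition of the zero set of any integer polynomial. Now apply Fact \ref{fact:h10}.
\end{proof}

\begin{lem}\label{lem:real}
Suppose there is a dense term, and let $\Phi(x,y)$ be strict. Then the set $\{x\in\Z^n:\exists y\in\R^m\ \Phi(x,y)\}$ is strictly definable.
\end{lem}
\begin{proof}
For fixed $x$, the set of $y\in\R^m$ satisfying $\Phi$ is open. So we may replace each $y_i$ by a copy of the dense term in fresh integer variables.
\end{proof}

\begin{defn}
A set $A\subseteq\R$ is \textbf{reachable} if it is contained in the closure of $t(\Z^k)$ for a single term $t$.
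\end{defn}

\noindent The set $\Z$ and rational singletons are reachable. If $A$ and $A'$ are reachable and $q\in\Q$, then $A+A'$, $qA$, $f(A)$ and the closure of $A$ are reachable. If a reachable set $A$ contains a nondegenerate interval, then $NA+\Z=\R$ for a large integer $N$, and so there is a dense term.

\subsection{Exponential polynomials}
An exponential polynomial is a function $f:\R\to\R$ of the form $\sum_{\lambda\in\Lambda}p_\lambda(x)e^{\lambda x}$, where $\Lambda\subseteq\C$ is the finite set of \textbf{exponents} and the $p_\lambda$ are nonzero complex polynomials. This representation is unique. The \textbf{coefficients} of $f$ are those of the $p_\lambda$. We call $f$ a \textbf{trigonometric sum} if all $p_\lambda$ are constant and $\Lambda\subseteq\mathrm i\R$.

\begin{lem}\label{lem:growth}
An exponential polynomial $f$ is Lipschitz if and only if $f'$ is a trigonometric sum. If it is not Lipschitz, then after replacing $f(x)$ by one of the functions $\pm f(\pm x)$ we have
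\begin{equation}\label{eq:growth}
f'(x)=M(x)\big(g(x)+o(1)\big),\qquad f''(x)=O(M(x))\qquad(x\to\infty).
\end{equation}
Here $M(x)=x^de^{\sigma x}$ with $d\in\N$ and $\sigma\geq0$ not both zero, and $g$ is a trigonometric sum. Moreover, there is $a\in\Q$ with $g(a)>0$ and $f''(a)\neq0$.
\end{lem}
\begin{proof}
If $f'$ is a trigonometric sum, it is bounded. Suppose it is not one. Let $\sigma$ be the largest real part of an exponent of $f'$, and let $d$ be the largest degree of a polynomial attached to an exponent of $f'$ with real part $\sigma$. After a reflection, either $\sigma>0$, or $\sigma=0$ and $d\geq1$. Collecting the leading terms gives \eqref{eq:growth} with $g\neq0$. After a change of sign, $g$ is positive on some interval. The zeros of $f''$ are isolated, so $a$ exists. By Fact \ref{fact:rec}, $g(a+n)>3g(a)/4$ for infinitely many $n\in\N$. Thus $f'$ is unbounded.
\end{proof}

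\noindent The replacement in this lemma does not change which functions are given by terms.

\section{Upper bound for decidability}

In this section we prove Theorems C, A and B(i), in that order.

\subsection{Density modulo one}
We begin with a product coloring argument.

\begin{lem}\label{lem:ramsey}
Let $\chi$ be a coloring of $\Z$ with finitely many colors, and let $k\in\N$ and $L\geq1$ be integers. There are integers $m,s\geq L$ such that
\[ \chi(im-s)=\chi(im)\qquad\text{for } i=1,\dots,k. \]
\end{lem}
\begin{proof}
Give $N\in\N$ the color $(\chi(N),\chi(2N),\dots,\chi(kN))$. By Fact \ref{fact:vdw} there is a monochromatic progression $m,m-D,\dots,m-k!LD$ in $\N$ with $D\geq1$. Put $s:=k!LD$, so that $m\geq s\geq L$. For $1\leq i\leq k$, the number $m-s/i$ belongs to the progression. Comparing the $i$th coordinates of the colors of $m-s/i$ and $m$ gives the claim.
\end{proof}

\noindent The next lemma is the key step. It recovers every Taylor coefficient of a function from one fixed expression.

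\begin{lem}\label{lem:extract}
Let $b>1$, and let $h(z)=\sum_jc_jz^j$ be entire with real coefficients. For all $k\in\N$ and $r\in\Z$, the number $c_kb^r$ lies in the closure of
\[ \{(b^n-b^{n'})\,h(b^{-m}):n,n',m\in\Z\}+\Z. \]
\end{lem}
\begin{proof}
Let $L\geq1$ be an integer, and divide $[0,1)$ into $L$ intervals of length $1/L$. Let $\chi(N)$ record, for each $j<k$, which of these intervals contains the fractional part of $c_jb^{r+N}$. Take $m,s\geq L$ from Lemma \ref{lem:ramsey}, and put $n:=r+km$ and $n':=n-s$. Then
\[ (b^n-b^{n'})\,h(b^{-m})=\sum_{j\geq0}\Big(c_jb^{r+(k-j)m}-c_jb^{r+(k-j)m-s}\Big). \]
For $j<k$ we have $\chi((k-j)m)=\chi((k-j)m-s)$, so the $j$th summand is within $1/L$ of an integer. The $k$th summand is $c_kb^r(1-b^{-s})$. The remaining summands contribute at most $b^{r-m}\sum_j|c_j|$ in absolute value. So the sum is within
\[ \frac kL+2b^{r-L}\sum_j|c_j| \]
of $c_kb^r+\Z$. Let $L\to\infty$.
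\end{proof}

\begin{proof}[Proof of Theorem C]
Apply Lemma \ref{lem:extract} to $h(z)=b^z$, for which $c_k=(\log b)^k/k!$. It remains to see that the numbers $c_kb^r$ are dense in $(0,\infty)$, or equivalently that $a_k:=-\log_bc_k$ is dense modulo one. This is well known (compare \cite{Dia}), and the argument is short. The increments $a_{k+1}-a_k=\log_b((k+1)/\log b)$ tend to infinity, while the difference of successive increments tends to zero. So for each $N\geq3$ there are $N$ consecutive increments with fractional part in $[1/N,2/N]$. Along these the sequence $a_k$ goes around $\R/\Z$ in steps of at most $2/N$.
\end{proof}

\noindent For general $h$ we have little control over the $c_k$. A second variable removes the need for it.

\begin{prop}\label{prop:entire}
Let $b>1$, and let $h$ be an entire function with real Taylor coefficients that is not a polynomial. Put
\[ S:=\{b^nh(b^{-m}+b^{-m'}):n,m,m'\in\Z\}. \]
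Then $S+S-S-S+\Z$ is dense in $\R$.
\end{prop}
\begin{proof}
Let $X$ be the closure of this set, and write $h(z)=\sum_kc_kz^k$. By Lemma \ref{lem:extract} applied to $z\mapsto h(z+b^{-m'})$, the closure of $S-S+\Z$ contains $b^rh^{(i)}(b^{-m'})/i!$ for all $i\in\N$ and $r,m'\in\Z$. Now apply the lemma to $h^{(i)}/i!$, in which $z^{k-i}$ has coefficient $\binom kic_k$. Since $X=-X$, we obtain
\[ \pm\binom ki|c_k|\,b^r\in X\qquad(0\leq i\leq k,\ r\in\Z). \]
Fix $0<\varepsilon<1/10$, and take a large $k$ with $c_k\neq0$. For $(1+\varepsilon)k/2\leq i\leq(1+2\varepsilon)k/2$, the ratio
\[ \binom ki\Big/\binom k{i+1}=\frac{i+1}{k-i} \]
lies between $1+\varepsilon$ and $1+5\varepsilon$. If $k$ is large enough, then over this range $\binom ki$ decreases by a total factor greater than $b$. Hence $X$ meets $[y,(1+5\varepsilon)y]$ for every $y>0$. As $\varepsilon$ was arbitrary, $X=\R$.
\end{proof}

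\subsection{The exponential function}

\begin{proof}[Proof of Theorem A]
By Theorem C, the term
\[ T(w_1,w_2,w_3,w_4):=f\big(w_1+f(w_3)\big)-f\big(w_2+f(w_3)\big)-w_4 \]
is dense. Let $P\in\Z[x_1,\dots,x_9]$, and write $P=P^+-P^-$, where $P^+$ and $P^-$ have nonnegative coefficients. For $u=(u_1,\dots,u_9)$ put $F^\pm(u):=P^\pm(b^{u_1},\dots,b^{u_9})$. These are $\mathcal L_f$-terms, because $\prod_i(b^{u_i})^{k_i}=f(\sum_ik_iu_i)$. Write $u+\eta$ for $(u_1+\eta,\dots,u_9+\eta)$, and consider the strict formula
\begin{align*}
\Phi_P(x,u,\eta):={}&\bigwedge_{i=1}^9 f(u_i)<x_i<f(u_i+\eta)\\
&\wedge\ F^+(u+\eta)-F^-(u)<1\ \wedge\ F^-(u+\eta)-F^+(u)<1 .
\end{align*}
Suppose $\Phi_P$ holds with $x\in\Z^9$. Then each $x_i$ is positive. Since $P^\pm$ are nondecreasing in each positive variable, $|P(x)|<1$, and so $P(x)=0$. Conversely, let $x$ be a zero of $P$ in the positive integers. By continuity, $\Phi_P$ holds whenever $\eta>0$ is small enough and $\log_bx_i-\eta<u_i<\log_bx_i$ for all $i$.

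Substitute $f(w_0)$ for $\eta$, and a copy of $T$ in fresh variables for each $u_i$. The term $f(w_0)$ takes arbitrarily small positive values and $T$ is dense. So the resulting formula has an integer solution if and only if $P$ has a zero in the positive integers. It has $9+1+36=46$ variables, nests $f$ at most three deep, and is computable from $P$. Fact \ref{fact:h10} completes the proof.
\end{proof}

\subsection{Constructing a dense term}
For the rest of Section 3, let $f$ be an exponential polynomial that is not Lipschitz. Normalize it as in Lemma \ref{lem:growth}, and fix $M,d,\sigma,g,a$ as there.

For $b^x$, small numbers were supplied by negative arguments. For a function such as $\cosh$, we obtain them from fractional parts. The next lemma identifies when this is impossible. Its second half is P\'olya's argument for integer-valued entire functions \cite{Pol}.

\begin{lem}\label{lem:discrete}
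Suppose that $f(\frac1q\Z)$ is finite modulo one for every integer $q\geq1$. Then there is $P\in\Q[x]$ such that $f-P$ is periodic with a rational period.
\end{lem}
\begin{proof}
Choose $q$ so large that the numbers $\mu_\lambda:=e^{\lambda/q}$, for $\lambda\in\Lambda\cup\{0\}$, are distinct and satisfy $|\mu_\lambda-1|<1$. The numbers $u_n:=f(n/q)$, $n\in\N$, lie in a finitely generated subgroup $H$ of $\R$. The shifted sequences $(u_{n+j})_{n\in\N}$, $j\in\N$, satisfy a common linear recurrence, say of order $D$. The group they generate therefore embeds in $H^D$ and is finitely generated. So some shift is an integer combination of earlier shifts. This recurrence also holds in $\R/\Z$, where $u_n$ takes finitely many values. Hence $u_n$ is eventually periodic modulo one, say with period $p$.

Put $F(x):=f(x+p/q)-f(x)$ and $v_n:=F(n/q)$. Then $v_n\in\Z$ for all $n\geq n_0$, for some $n_0$. The sequence $v$ lies in a finite-dimensional shift-invariant space spanned by sequences $n^j\mu_\lambda^n$. On this space the forward difference operator $\nabla$ has eigenvalues $\mu_\lambda-1$, so $\nabla^k\to0$. The integers $(\nabla^kv)_{n_0}$ therefore vanish for large $k$. By Newton's interpolation formula there is $Q\in\Q[x]$ with $F(n/q)=Q(n/q)$ for all $n\geq n_0$. The $\mu_\lambda$ are distinct, so $F=Q$. Choose $P\in\Q[x]$ with $P(x+p/q)-P(x)=Q(x)$. Then $f-P$ has period $p/q$.
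\end{proof}

\begin{theorem}\label{thm:dense}
If $f(\frac1q\Z)$ is infinite modulo one for some $q$, then there is a dense $\mathcal L_f$-term.
\end{theorem}
\begin{proof}
The set $\Delta:=f(\frac1q\Z)-f(\frac1q\Z)+\Z$ is reachable and contains arbitrarily small positive numbers.

Write $g(x)=\sum_{j=1}^J\gamma_je^{\mathrm i\omega_jx}$. By Fact \ref{fact:rec}, choose $p\geq1$ such that $\theta:=(e^{\mathrm i\omega_jp})_j$ generates a dense subgroup of a closed group $\T\cong(S^1)^r$. Put $s(n):=a+pn$. Then $g(s(n))=G(\theta^n)$, where $G:\T\to\R$ is a finite linear combination of characters and $G(1)=g(a)>0$. Thus
\[ f'(s(n))=M(s(n))\big(G(\theta^n)+o(1)\big)\qquad(n\to\infty). \]
Let $A$ be the set of limits of all convergent sequences $\delta_\nu f'(s(n_\nu))$ such that $\delta_\nu\in\Delta$, $\delta_\nu\to0$, $n_\nu\to\infty$, and $\delta_\nu M(s(n_\nu))$ is bounded.

\medskip\noindent\emph{Claim. The set $A$ is reachable, and so is $A\cdot f'(Y)$ for every reachable $Y$.}

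By \eqref{eq:growth} and Taylor's theorem, for large $s$ and $|\varepsilon|\leq1$,
\[ f(s+\varepsilon)-f(s)=f'(s)\varepsilon+O(M(s)\varepsilon^2). \]
Let $\alpha\in A$ be given by $\delta_\nu$ and $n_\nu$. Taking $s=s(n_\nu)$ and $\varepsilon=\delta_\nu$ shows that $\alpha$ is in the closure of $f(s(\Z)+\Delta)-f(s(\Z))$. For $y\in Y$, take instead
\[ \varepsilon=f(y+\delta_\nu)-f(y)=\delta_\nu\big(f'(y)+o(1)\big), \]
which lies in the reachable set $E:=f(Y+\Delta)-f(Y)$. This shows that $\alpha f'(y)$ is in the closure of $f(s(\Z)+E)-f(s(\Z))$. The claim follows.

\medskip\noindent\emph{Case 1: $\sigma=0$.} Let $\rho,\varepsilon>0$. The set of $n$ with $|G(\theta^n)-g(a)|<\varepsilon$ has bounded gaps. So the ratios of successive values of $M(s(n))=s(n)^d$ on this set tend to $1$. For every small enough positive $\delta\in\Delta$, the set thus contains a large $n$ with $|\delta M(s(n))-\rho|<\varepsilon$. Letting $\varepsilon\to0$ gives $\rho g(a)\in A$. So $A$ contains $(0,\infty)$, and we are done.

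\medskip
From now on let $\sigma>0$, and put $b:=e^{\sigma p}>1$. Then $M(s(n+1))/M(s(n))\to b$. Take positive $\delta_\nu\in\Delta$ tending to $0$. We can choose $n_\nu\to\infty$ with $1\leq\delta_\nu M(s(n_\nu))\leq2b$ for large $\nu$. Passing to a subsequence, we may assume that $\delta_\nu M(s(n_\nu))\to u>0$ and $\theta^{n_\nu}\to y_0\in\T$. Using $n_\nu+j$ in place of $n_\nu$, we get
\[ \alpha_j:=ub^jG(y_0\theta^j)\in A\qquad\text{for all } j\in\Z. \]

\noindent\emph{Case 2: $\sigma>0$ and $G$ is constant.} With $v:=ug(a)$ we have $vb^j\in A$ for all $j\in\Z$. By the claim, $A\cdot f'(A+A)$ is reachable. It contains the set $S$ of Proposition \ref{prop:entire} for $h(z):=vf'(vz)$. This function is entire, and it is not a polynomial because $\sigma>0$. So $\R$ is reachable.

\medskip\noindent\emph{Case 3: $\sigma>0$ and $G$ is not constant.} By the claim, $A\cdot f'(a+A)-A\cdot f'(\{a\})$ is reachable. It contains the numbers
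\[ \alpha_j\big(f'(a+\alpha_{-j})-f'(a)\big)=f''(a)u^2\,G(y_0\theta^j)\,G(y_0\theta^{-j})+O(b^{-j})\qquad(j\to\infty). \]
By Fact \ref{fact:rec}, its closure contains the image of $\T$ under
\[ y\mapsto f''(a)u^2\,G(y_0y)\,G(y_0y^{-1}). \]
Identify $\T$ with $(S^1)^r$, so that $G(y_0y)$ and $G(y_0y^{-1})$ are nonzero Laurent polynomials in $y$. If their product were constant, they would be units in the ring of Laurent polynomials. Then $G$ would be a multiple of a single character, which is impossible for a nonconstant real-valued function on $\T$. As $f''(a)\neq0$ and $\T$ is connected, the image is a nondegenerate interval. So there is a dense term.
\end{proof}

\subsection{Constructing $\Square$}
We no longer have the identity $b^ub^v=b^{u+v}$. Instead we shrink integers using the large slopes of $f$, and multiply the resulting small numbers using a second difference of $f$. Recovering multiplication from a nonlinear function by differentiation is a classical idea (see, e.g., \cite{MPP}). Here the formula itself must also guarantee that the errors are small.

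\begin{lem}\label{lem:steep}
There is a strict formula $\Steep(s)$ such that $f'$ is positive and unbounded on the set of reals satisfying it, and
\[ f(s+u)-f(s)=f'(s)\,u\,(1+O(u)) \]
uniformly for $0\leq u\leq1$ and all $s$ satisfying $\Steep(s)$.
\end{lem}
\begin{proof}
The functions $\varphi_s(t):=f'(s+t)$ lie in a finite-dimensional space of analytic functions that is closed under differentiation. Give it the norm $\|\varphi\|:=\max_{[0,1]}|\varphi|$, and choose $C$ such that $\|\varphi'\|\leq C\|\varphi\|$ on this space. By \eqref{eq:growth}, $\|\varphi_s\|=O(M(s))$ as $s\to\infty$. Also, $f'(s)\geq g(a)M(s)/2$ for some arbitrarily large $s$. So there is a rational $c\in(0,1)$ such that $f'$ is unbounded on
\[ S:=\{s:f'(s)>c\|\varphi_s\|\}. \]
Choose an integer $N\geq1$ with $C/N\leq c/8$. For $0\leq j<N$, the term
\[ E_j(s):=N\big(f(s+\tfrac{j+1}N)-f(s+\tfrac jN)\big) \]
is the mean of $\varphi_s$ on $[j/N,(j+1)/N]$. It differs from each value of $\varphi_s$ on that interval by at most $\frac c8\|\varphi_s\|$. Define
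\[ \Steep(s):=\bigwedge_{j<N}\tfrac c2\,|E_j(s)|<E_0(s). \]
If $s\in S$, then $E_0(s)>\frac{7c}8\|\varphi_s\|$, and so $\Steep(s)$ holds. Conversely, suppose $\Steep(s)$ holds. Since $\max_j|E_j(s)|\geq\frac78\|\varphi_s\|$, we get
\[ f'(s)\geq E_0(s)-\tfrac c8\|\varphi_s\|>\tfrac c4\|\varphi_s\|. \]
Hence $f'(s)>0$, and $|f''|\leq(4C/c)f'(s)$ on $[s,s+1]$. Taylor's theorem gives the estimate.
\end{proof}

\begin{lem}\label{lem:square}
There is a strict formula $\Square(x,z,s,\eta,u,v,w)$ such that for all integers $x,z\geq1$,
\[ z=x^2\iff\exists s,\eta,u,v,w\in\R\ \ \Square(x,z,s,\eta,u,v,w). \]
\end{lem}
\begin{proof}
Put $\kappa:=|f''(a)|>0$. Consider the terms $D_s(y):=f(s+y)-f(s)$ and
\[ B(y,y'):=\pm\big(f(a+y+y')-f(a+y)-f(a+y')+f(a)\big), \]
where the sign is that of $f''(a)$. Writing $B$ as a double integral of $\pm f''$, we have
\begin{equation}\label{eq:B}
B(y,y')=\kappa yy'\big(1+O(y+y')\big)\qquad(0\leq y,y'\leq2).
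\end{equation}
Let $\varepsilon>0$ be a small rational number, depending only on $f$. Let $\Square$ be the conjunction of the following conditions:
\begin{enumerate}[(a)]
\item $\Steep(s)$, and $0<u,v,w<\eta<\varepsilon$;
\item $|D_s(u)-1|<\eta$, \ $|D_s(v)-x|<\eta$, \ and \ $|D_s(w)-z|<\eta$;
\item $B(\eta,w)<\varepsilon u$;
\item $B(u,w-u/2)<B(v,v)<B(u,w+u/2)$.
\end{enumerate}

Suppose (a)--(d) hold. In this paragraph, implied constants depend only on $f$, and $\approx$ denotes equality up to a factor $1+O(\eta)$. By (a), (b) and Lemma \ref{lem:steep},
\[ f'(s)u\approx1,\qquad f'(s)v\approx x,\qquad f'(s)w\approx z. \]
Hence $v\approx xu$ and $w\approx zu$. Since $z\geq1$, also $w\pm u/2\approx(z\pm\frac12)u$, and these two numbers lie in $(0,2\eta)$. By \eqref{eq:B} we have $B(\eta,w)\approx\kappa\eta zu$, so (c) gives $\eta z=O(\varepsilon)$. Dividing (d) by $\kappa u^2$ and using \eqref{eq:B} again, we obtain
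\[ |x^2-z|\leq\tfrac12+O(\eta z)=\tfrac12+O(\varepsilon). \]
For $\varepsilon$ small enough, this forces $z=x^2$.

Conversely, fix $x$ and $z=x^2$. Let $s$ run through a sequence satisfying $\Steep$ along which $f'(s)\to\infty$. Put
\[ u:=1/f'(s),\qquad v:=xu,\qquad w:=zu,\qquad\eta:=\sqrt u. \]
Eventually (a) holds. So do (b) and (c), since their left sides are $O(u)$ and $O(u^{3/2})$, respectively. After division by $\kappa u^2$, the three terms of (d) tend to $z-\frac12$, $z$ and $z+\frac12$. So eventually (d) holds as well.
\end{proof}

\begin{prop}\label{prop:nonlip}
If the exponential polynomial $f$ is not Lipschitz, then $\Sq$ is strictly definable.
\end{prop}
\begin{proof}
If $f(\frac1q\Z)$ is infinite modulo one for some $q$, combine Theorem \ref{thm:dense} with Lemmas \ref{lem:square} and \ref{lem:real}. Otherwise, by Lemma \ref{lem:discrete}, there is $P\in\Q[x]$ such that $f-P$ has a rational period $\tau>0$. Smooth periodic functions are Lipschitz, so $\deg P\geq2$. On $\Z$, the term $f(\tau x)-f(0)$ equals the rational polynomial $P(\tau x)-P(0)$. Take $\deg P-2$ forward differences, subtract an affine function, and rescale. This yields a term $t(x)$ equal to $x^2$ on $\Z$. Then $0<x\wedge|t(x)-z|<1$ defines $\Sq$.
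\end{proof}

\begin{proof}[Proof of Theorem B(i)]
Apply Proposition \ref{prop:nonlip} and Lemma \ref{lem:sq}.
\end{proof}

\section{Lower bound for decidability}

In this section $f$ is a Lipschitz exponential polynomial. By Lemma \ref{lem:growth},
\[ f(x)=\alpha x+\sum_j\big(a_j\cos(\nu_jx)+a_j'\sin(\nu_jx)\big) \]
with real $\alpha,a_j,a_j',\nu_j$. We call $f$ \textbf{algebraic} if its coefficients and exponents are algebraic, in which case these real numbers can be taken algebraic.

The decision procedure has the same plan as the one for sine in \cite{BH}. It removes equalities, and then uses density to pass to a question about real numbers. In our setting the linear parts of terms may have irrational coefficients, and there may be several independent frequencies.

\subsection{Tools}

\begin{lem}\label{lem:normal}
Any finitely many terms $t_1,\dots,t_m$ in $x=(x_1,\dots,x_n)$ can be written as
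\[ t_i(x)=\ell_i(x)+g_i(\omega(x)). \]
Here $\ell_i:\R^n\to\R$ and $\omega:\R^n\to\R^k$ are linear. Each $g_i(\phi_1,\dots,\phi_k)$ is built from constants by linear combinations and the operations $g\mapsto\cos(\phi_j+g)$ and $g\mapsto\sin(\phi_j+g)$. In particular, $g_i$ is continuous, bounded, and $2\pi$-periodic in each variable. If $f$ is algebraic, all constants involved are algebraic and can be computed.
\end{lem}
\begin{proof}
Use induction on terms. The only nontrivial step is
\[ f(\ell+g)=\alpha\ell+\alpha g+\sum_j\big(a_j\cos(\nu_j\ell+\nu_jg)+a_j'\sin(\nu_j\ell+\nu_jg)\big), \]
where we add the forms $\nu_j\ell$ as new coordinates of $\omega$.
\end{proof}

\noindent This already gives the converse of Proposition \ref{prop:nonlip}, for arbitrary real parameters.

\begin{prop}\label{prop:converse}
If the exponential polynomial $f$ is Lipschitz, then $\Sq$ is not strictly definable.
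\end{prop}
\begin{proof}
Suppose it is, and put the matrix in disjunctive normal form. Some disjunct $\bigwedge_i\ell_i(w)+g_i(\omega(w))<0$ has integer solutions $w_1,w_2,\dots$ that project to distinct points of $\Sq$, and all its integer solutions project into $\Sq$. Each sequence $\ell_i(w_\nu)$ is bounded above. After passing to a subsequence, each of them converges or tends to $-\infty$, and $\omega(w_\nu)$ converges modulo $2\pi$.

Given $\varepsilon>0$, choose $\nu$ large and then $\mu>\nu$ large, and put $y:=w_\mu-w_\nu$. Then $\ell_i(y)<\varepsilon$ for all $i$, and $\omega(y)$ is within $\varepsilon$ of $2\pi\Z^k$. For small $\varepsilon$, the points $w_1$, $w_1+y$ and $w_1+2y$ are all solutions. They project to three distinct collinear points of a parabola, a contradiction.
\end{proof}

\subsection{Reduction with Schanuel's conjecture}
From now on $f$ is algebraic. An \textbf{expression} of depth $0$ is an affine form over $\Qbar$. An expression of depth at most $e+1$ has the form $\ell+\sum_jc_j\exp(\gamma_j)$, where $\ell$ is such a form, $c_j\in\Qbar$, and the $\gamma_j$ are expressions of depth at most $e$. Every $\mathcal L_f$-term can be effectively rewritten as an expression. The following lemma is a version of Macintyre's freeness theorem \cite{Mac91}.

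\begin{lem}\label{lem:free}
Assume Schanuel's conjecture. If $\gamma_0,\dots,\gamma_k$ are distinct complex numbers that are values of variable-free expressions, then $e^{\gamma_0},\dots,e^{\gamma_k}$ are linearly independent over $\Qbar$.
\end{lem}
\begin{proof}
Let $\Gamma$ consist of $0$, the $\gamma_j$, and the values of all arguments of $\exp$ in the given expressions. Every element of $\Gamma$ is a $\Qbar$-linear combination of exponentials of elements of $\Gamma$. Let $\beta_1,\dots,\beta_r$ be a $\Z$-basis of the group generated by $\Gamma$. Then each $\beta_i$ is algebraic over $\Q(e^{\beta_1},\dots,e^{\beta_r})$. By Schanuel's conjecture, $e^{\beta_1},\dots,e^{\beta_r}$ are algebraically independent. The $e^{\gamma_j}$ are distinct Laurent monomials in them.
\end{proof}

\begin{lem}\label{lem:equal}
Assume Schanuel's conjecture. From an expression $t(x)$ one can compute a Boolean combination of linear equations with integer coefficients that is equivalent to $t(x)=0$ on $\Z^n$.
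\end{lem}
\begin{proof}
We use induction on depth. For an affine form, expand the coefficients in a $\Q$-basis of a number field. Otherwise write
\[ t=\ell\exp(\gamma_0)+\sum_{j=1}^kc_j\exp(\gamma_j),\qquad\gamma_0:=0. \]
Each $x\in\Z^n$ determines a partition of $\{0,\dots,k\}$, according to which of the values $\gamma_j(x)$ coincide. By induction, the set of $x$ giving a particular partition is defined by a computable Boolean combination of linear equations. Since $\ell(x)\in\Qbar$, Lemma \ref{lem:free} shows that $t(x)=0$ if and only if the coefficients in each block of the partition sum to zero. These conditions are affine equations over $\Qbar$.
\end{proof}

\subsection{Reduction to the real field with restricted sine}

\begin{theorem}\label{thm:reduce}
From terms $t_1,\dots,t_m$ one can compute a sentence about $(\R,<,+,\cdot,\sin|_{[0,4]})$ that is true if and only if the system $t_1(x)<0,\dots,t_m(x)<0$ has a solution in $\Z^n$.
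\end{theorem}
\begin{proof}
Write $t_i=\ell_i+g_i\circ\omega$ as in Lemma \ref{lem:normal}, and compute an integer $R$ with $|g_i|\leq R$ for all $i$.

We first arrange for the linear parts to be bounded on the solution set. Suppose some $v\in\R^n$ satisfies $\ell_i(v)\leq0$ for all $i$, with strict inequality for at least one $i$. Tarski's decision procedure for the real field tests this and finds an algebraic such $v$. We claim that deleting the inequalities with $\ell_i(v)<0$ does not affect solvability.

By Fact \ref{fact:rec}, there are integers $N_\nu\to\infty$ and vectors $y_\nu\in\Z^n$ such that $y_\nu-N_\nu v\to0$ and $N_\nu\omega(v)\to0$ modulo $2\pi$. Then $\omega(y_\nu)\to0$ modulo $2\pi$. Moreover, $\ell_i(y_\nu)$ tends to $0$ for the retained indices and to $-\infty$ for the deleted ones. So if $x$ solves the retained inequalities, then $x+y_\nu$ solves all of them for large $\nu$. This proves the claim.

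Repeat this step as long as possible. If no inequality remains, the system is solvable. Otherwise, let $m$ now denote the number that remain, and put $\ell:=(\ell_1,\dots,\ell_m)$. The polyhedron $\{y\in\ell(\R^n):y_i\leq R\text{ for all }i\}$ contains no ray, so it is bounded. Using Tarski's procedure, find an integer $R'$ such that it lies in $[-R',R']^m$. Every solution $x$ satisfies $\ell(x)\in[-R',R']^m$.

Let $W$ be the matrix of the linear map
\[ \R^n\times\R^k\to\R^m\times\R^k,\qquad(x,z)\mapsto(\ell(x),\ \omega(x)+2\pi z), \]
and let $H$ be the closure of $W\Z^{n+k}$. The system has an integer solution if and only if
\begin{equation}\label{eq:final}
\exists(y,\phi)\in H\cap\big([-R',R']^m\times[0,2\pi]^k\big)\ \ \bigwedge_{i=1}^m y_i+g_i(\phi)<0.
\end{equation}
Indeed, a solution gives such a point after reducing $\omega(x)$ modulo $2\pi$. Conversely, the inequalities in \eqref{eq:final} define an open set. If this set meets $H$, it meets $W\Z^{n+k}$, and by periodicity we get a solution.

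It remains to describe $H$ effectively. The entries of $W$ lie in $K(\pi)$ for a real number field $K$. Since $\pi$ is transcendental, we can do exact linear algebra in $K(\pi)$. Compute a basis of $\ker W$ with entries in $K[\pi]$. An integer vector lies in the real row space of $W$ if and only if it is orthogonal to this basis. Expanding in a $\Q$-basis of $K[\pi]$ turns this condition into rational linear equations. We can thus compute a $\Z$-basis $\zeta_1,\dots,\zeta_r$ of the group of integer vectors in the row space, and then row vectors $\xi_j$ over $K(\pi)$ with $\xi_jW=\zeta_j$. Every $\xi$ with $\xi W$ integral is an integer combination of the $\xi_j$ plus a vector annihilating $W$. So by Fact \ref{fact:kron},
\[ H=\{h\in W\R^{n+k}:\xi_1h,\dots,\xi_rh\in\Z\}. \]

On the box in \eqref{eq:final}, each $\xi_jh$ has a computable bound. The conditions $\xi_jh\in\Z$ can therefore be replaced by finite disjunctions. On this box, the arguments of sine and cosine in the $g_i$ also have computable bounds. Finally, $\pi$, the real algebraic numbers, and the restrictions of sine and cosine to intervals $[-N,N]$ are effectively definable in $(\R,<,+,\cdot,\sin|_{[0,4]})$. Thus \eqref{eq:final} can be written as a sentence about this structure.
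\end{proof}

\begin{proof}[Proof of Theorem B(ii)]
By trichotomy, the matrix of an existential $f$-PA sentence can be written as a positive Boolean combination of formulas $t<0$ and $t=0$. Replace each equality using Lemma \ref{lem:equal}. On integer points, a linear equation $\ell=0$ with integer coefficients is equivalent to $|\ell|<1$, and its negation is equivalent to $\ell<0\vee-\ell<0$. So we may assume that the matrix is strict. Put it in disjunctive normal form, and decide each disjunct by Theorem \ref{thm:reduce} and Fact \ref{fact:mw}.
\end{proof}

\section{Conclusion}

We have shown that $\exp$-PA is as expressive as it can be. The value of an $\exp$-term at an integer point is a computable real number, uniformly in the point. So by Proposition \ref{prop:nonlip} and Lemma \ref{lem:sq}, the strictly definable sets are exactly the recursively enumerable sets, and the $\exp$-PA definable sets are exactly the arithmetical sets.

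In terms of quantifier blocks, this settles the question of \cite{BH}. One block is undecidable, while quantifier-free sentences are decidable under Schanuel's conjecture by Fact \ref{fact:mw}. Under that conjecture, so are the sentences $\exists x\in\Z\ \Phi(x)$ with a single variable. Indeed, by o-minimality of the real exponential field \cite{Wil}, there is $N$ such that the truth value of $\Phi$ is constant on $(N,\infty)$ and on $(-\infty,-N)$. We can find such an $N$ by Fact \ref{fact:mw}, and then test the integers $x$ with $|x|\leq N+1$.\newline

\noindent We do not know the least number of variables, or the least nesting depth, for which existential $\exp$-PA is undecidable. If $(e^n)$ is dense modulo one, then the proof of Theorem A works with the term $\exp(w_1)-w_2$, and depth two suffices. Our method needs nesting in an essential way. In particular, it does not settle the decidability of $\exp$-PA without nested exponentials, or that of $\FO(\N,<,+,n\mapsto\lfloor e^n\rfloor)$.

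\end{document}
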